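\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\nr}{n}
\DeclareMathOperator{\diag}{diag}
\newcommand{\N}{\mathrm N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\A}{\mathbb A}
\newcommand{\OO}{\mathcal O}
\newcommand{\DD}{\mathcal D}
\newcommand{\RR}{\mathcal R}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\PGL}{\mathrm{PGL}}

\title{The Diophantine problem\\ in cocompact quaternionic lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $D$ be a quaternion division algebra over a number field, split at two or more places of a finite set $S$. We prove that the Diophantine sets over every congruence $S$-arithmetic subgroup of $\PGL_1(D)$ are exactly the recursively enumerable ones. Hence the ring of $S$-integers is e-interpretable in such a group, and its Diophantine problem is undecidable. This applies to cocompact irreducible congruence lattices in $\SL_2(\mathbb R)\times\SL_2(\mathbb R)$ and to quaternionic lattices in products of trees. The congruence subgroup property is not assumed.
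\end{abstract}

\section{Introduction}

Let $\Gamma$ be a finitely generated group. A subset of $\Gamma^n$ is \textit{Diophantine} if it is a projection of the solution set of a finite system of equations with constants from $\Gamma$. A ring is \textit{e-interpretable} in $\Gamma$ if some Diophantine set maps onto it so that the preimages of equality and of the graphs of the operations are Diophantine. The \textit{Diophantine problem} for $\Gamma$ is to decide whether a given finite system has a solution. For the ring $\Z$ the corresponding problem is undecidable, because by Matiyasevich's theorem the Diophantine subsets of $\Z^n$ are the recursively enumerable ones \cite{mat}. It is decidable for hyperbolic groups \cite{dg}, and so for cocompact lattices of rank one.

In higher rank one expects to recover arithmetic from the group. Bunina, Myasnikov and Plotkin \cite{bmp} e-interpreted the base ring in Chevalley groups of rank at least $2$, and Voronetsky \cite{vor} did the same for reductive groups of isotropic rank at least $2$. Both proofs find the ring in a root subgroup. Avni and Meiri \cite{am} proved that centerless congruence subgroups of higher rank are bi-interpretable with $\Z$ when the algebraic group is isotropic, or is a spin group in at least nine variables of rank at least $2$ at some place. They conjectured the same for all irreducible lattices of higher rank. Their definitions use arbitrary first-order formulas and rest on effective forms of the proofs of the congruence subgroup property.

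This paper treats the smallest anisotropic groups of higher rank, the forms of $\PGL_2$ coming from quaternion division algebras. They have no unipotent elements, and centralizers of elements of infinite order are abelian, so neither method applies. We prove Matiyasevich's theorem for their congruence lattices: \textit{a subset of $\Gamma^n$ is Diophantine if and only if it is recursively enumerable} (theorem \ref{main}). E-interpretability and undecidability follow (theorem \ref{undec}).

The main task is to certify by equations that two non-conjugate elements $x,x'$ have the same trace. Theorem \ref{key} supplies $y,y'$ such that $x^jy^{-j}$ is conjugate to $x'^jy'^{-j}$ for many $j$. Higher rank enters once: the field generated by $x^jy^{-j}$ contains a second independent unit. Genus theory and a counting argument show that this unit is a non-residue at a useful prime, and it then yields the conjugating element. Equality of traces makes collinearity of tori Diophantine, and von Staudt's construction gives the field. An elliptic curve, used in the spirit of Poonen \cite{poo}, gives the integers.

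For example, systems of equations are undecidable in Mozes's groups $\Gamma_{p,l}$ \cite{moz}, which come from Hamilton's quaternions over $\Z[1/pl]$ and act freely and cocompactly on products of two trees. By passing to centralizers we also reach division algebras of every even degree (theorem \ref{even}), and so cocompact lattices in $\SL_{2r}(\mathbb R)$. We do not treat non-congruence lattices, although Serre's conjecture predicts that there are none in our setting unless all the non-compact factors are complex. Division algebras of odd degree are also left open.

\section{Quaternionic lattices}

Fix a number field $k$, a finite set $S$ of places containing the archimedean ones, and the ring $\OO$ of $S$-integers. Absolute values are normalized by the product formula. A \textit{prime} is a place outside $S$, and $\A$ is the restricted product of the fields $k_v$ over all primes.

Let $D$ be a quaternion division algebra over $k$ that splits at two distinct places $v_1,v_2\in S$. We write $\bar x$, $\tr x$, $\nr x$ for the conjugate, the reduced trace and the reduced norm, and $D^1$ for the group of elements of norm one. Fix a maximal $\OO$-order $\DD$ and put $\widehat\DD=\prod_{v\notin S}\DD_v$. The \textit{principal congruence subgroup} $\Delta$ of level $\mathfrak n$ consists of the elements of $\DD^1$ congruent to $1$ modulo $\mathfrak n\DD$. Its closure in $\widehat\DD$ is denoted by $\widehat\Delta=\prod\Delta_v$.

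A \textit{congruence lattice} is a subgroup $\Gamma\le D^\times/k^\times$ containing the image of a principal congruence subgroup with finite index. From now on $\Gamma$ is such a group. Removing from $S$ the finite places where $D$ ramifies does not affect this property. So we assume that the set $S_0$ of places of $S$ where $D$ ramifies consists of real places.

We use the following standard facts \cite{pr}. The group $\Gamma$ is finitely generated and Zariski dense. Its closure at any prime is compact, and lies in $\DD_q^\times/\OO_q^\times\cong\PGL_2(\OO_q)$ for almost all $q$. By strong approximation $D^1$ is dense in $(D\otimes\A)^1$, and every non-zero ideal of $\OO$ is dense in $\prod_{v\in S_0}k_v$. The centralizer of a non-central $x\in D$ is the field $k(x)$, and the only elements of $D^1$ with trace $\pm2$ are $\pm1$.

\begin{lemma}\label{unions}
Finite unions of Diophantine subsets of $\Gamma^n$ are Diophantine.
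\end{lemma}
\begin{proof}
This is the usual argument for domains \cite{bmr}. The group $\PGL_2$ is simple, so ``$x=1$ or $y=1$'' is equivalent to $[x,cyc^{-1}]=1$ for all $c\in\Gamma$. By Hilbert's basis theorem finitely many $c$ suffice.
\end{proof}

Let $x\in D^1$ have infinite order and let $K=k(x)$. Write $D=K\oplus K\jmath$, where $\jmath a=\bar a\jmath$ for $a\in K$. For $\omega=\omega_1+\omega_2\jmath\ne0$ put
\[
m(\omega)=-\frac{\nr(\omega_2\jmath)}{\nr\omega},\qquad\text{so that}\qquad 1+m(\omega)=\frac{\nr\omega_1}{\nr\omega}.
\]
Diagonalizing $x$ one checks that
\begin{equation}\label{trace}
\tr(x^j\omega x^{-j}\omega^{-1})=2-m(\omega)\delta_j,\qquad \delta_j=(x^j-x^{-j})^2\in k.
\end{equation}

By van der Waerden's theorem there is $\ell$ such that every $2$-colouring of an $\ell$-term arithmetic progression contains a monochromatic $7$-term progression. By Szemer\'edi's theorem \cite{sze} there is $J$ such that every subset of $\{1,\dots,J\}$ with at least $J/12$ elements contains an $\ell$-term progression. Fix $\ell$, $J$ and $n_0=2\cdot J!$. For $x,y,x'\in\Gamma$ let $\Psi(x,y,x')$ be the following statement.
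\begin{quote}
There are $y'\in\Gamma$ and an $\ell$-term progression in $\{1,\dots,J\}$ such that $x^jy^{-j}$ is conjugate to $x'^jy'^{-j}$ in $\Gamma$ for all its terms $j$.
\end{quote}
This relation is Diophantine by lemma \ref{unions}.

\begin{lemma}\label{sound}
Let $x,y,x'\in D^1$ represent elements of $\Gamma$ satisfying $\Psi(x,y,x')$. Suppose that $x$ has infinite order, $\tr x=\tr y$ and $y\neq x^{\pm1}$. Then $\tr x^{n_0}=\tr x'^{n_0}$.
\end{lemma}
\begin{proof}
Write $y=\omega x\omega^{-1}$. Then $m=m(\omega)\ne0,-1$. Lift $y'$ to a semisimple element of $\SL_2(\bar k)$, and let $\lambda,\lambda',\mu$ be eigenvalues of $x,x',y'$. On some $7$-term progression, with difference $n$ say, we have
\[
2(1+m)-m\lambda^{2j}-m\lambda^{-2j}=\pm\tr(x'^jy'^{-j})
\]
with a constant sign. The right side is a linear combination of the sequences $(\lambda'\mu)^{\pm j}$ and $(\lambda'/\mu)^{\pm j}$. By Vandermonde's determinant, the three distinct numbers $1,\lambda^{\pm2n}$ occur among $(\lambda'\mu)^{\pm n}$ and $(\lambda'/\mu)^{\pm n}$. Hence $\mu^n=\lambda'^{\pm n}$, and then $\lambda'^{2n}=\lambda^{\pm2n}$.
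\end{proof}

Let $\Delta$ be a torsion-free principal congruence subgroup of level $\mathfrak n$, and let $1\ne x\in\Delta$. We call $\xi\in D^1$ \textit{admissible} for $x$ if
\[
\xi\in\widehat\Delta\,\alpha\bar\alpha^{-1}\quad\text{for some }\alpha\in(k(x)\otimes\A)^\times,
\]
where $\chi(\nr\alpha)=1$ for every quadratic Hecke character $\chi$ of $k$ unramified at all odd finite places. Here $\nr\alpha$ is extended by $1$ at $S$. In this case $\xi x\xi^{-1}\in\Delta$.

\begin{lemma}\label{close}
Let $\alpha_0\in D$ be non-central, with $\nr\alpha_0$ a square at all places of $S$, and put $\xi=\alpha_0\bar\alpha_0^{-1}$. Let $\Sigma$ be a finite set of primes containing the divisors of $2\mathfrak n$ and all $v$ with $\alpha_0\notin\DD_v^\times$. For $v\in\Sigma$ let $x_v\in k_v[\alpha_0]$ be non-central. Then $\xi$ is admissible for every $x\in\Delta$ that is sufficiently close to $x_v$ at all $v\in\Sigma$.
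\end{lemma}
\begin{proof}
For $v\in\Sigma$ write $\alpha_0=c_v+c'_vx_v$ and put $\alpha_v=c_v+c'_vx$. Put $\alpha_v=1$ at the other primes. Then $\xi\in\widehat\Delta\alpha\bar\alpha^{-1}$. By reciprocity,
\[
\chi(\nr\alpha)=\prod_{v\in\Sigma}\chi_v(\nr\alpha_0)=\prod_{v\notin\Sigma}\chi_v(\nr\alpha_0)=1.\qedhere
\]
\end{proof}

\section{Technical lemmas}

Let $B$ be a quaternion algebra over $k$, possibly split. Let $T$ be a finite set of places containing the archimedean ones and at least one place where $B$ splits. Let $H$ be the product of the groups $B_v^1\cong\SL_2(k_v)$ over the split places $v\in T$. The norm-one group $\Lambda_1$ of a maximal $\OO_T$-order is a lattice in $H$, and we give it covolume $1$. For $R=(R_v)$ with $R_v\ge2$, let $H_R$ be the set of $h\in H$ with operator norms $\|h_v\|_v\le R_v$. Its volume is $|H_R|\asymp\prod R_v^2$.

\begin{lemma}\label{count}
There are $C,\kappa>0$ with the following property. Let $\Lambda\le\Lambda_1$ be a principal congruence subgroup, let $\gamma\in\Lambda_1$, and let $a_1,a_2\in H$ be trivial at the finite places. Then
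\[
\#(\gamma\Lambda\cap a_1H_Ra_2)=\frac{|H_R|}{[\Lambda_1:\Lambda]}+O\bigl((\|a_1\|\,\|a_2\|)^C|H_R|^{1-\kappa}\bigr),
\]
uniformly in $\Lambda,\gamma,R,a_1,a_2$.
\end{lemma}
\begin{proof}
This is the argument of Gorodnik and Nevo \cite{gn}. Averaging over $H_R$ has norm $O(|H_R|^{-\kappa_0})$ on $L^2_0(\Lambda\backslash H)$, for some $\kappa_0>0$ and uniformly in $\Lambda$ \cite[\S\S4--5]{gn}. This comes from the Gelbart--Jacquet bound \cite{gj} and the Jacquet--Langlands correspondence. Averaging over $a_1H_Ra_2$ has the same norm.

Let $V$ be the product of $\varepsilon$-balls around $1$ at the archimedean places and small compact open subgroups at the finite ones. Apply the bound to the periodizations of $1_V/|V|$ and of its translate by $\gamma$. We obtain the count smoothed by $V$ on both sides, with error $O(|V|^{-1}|H_R|^{1-\kappa_0})$. Smoothing changes the archimedean radii by factors $1+O(\varepsilon(\|a_1\|\|a_2\|)^{C'})$, and $|V|\gg\varepsilon^{C'}$ for a fixed $C'$. It remains to take $\varepsilon=(\|a_1\|\|a_2\|)^{-C'}|H_R|^{-\kappa}$ with $\kappa$ small.
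\end{proof}

Now let $T\supseteq S$ be such that $\RR=\OO_T$ is a principal ideal domain containing $1/2$. For $0\ne a\in\RR$ let $\N a=\prod_{v\in T}|a|_v$, and let $\tau(a)$ be the number of ideals dividing $a$. A \textit{box} of volume $X=\prod X_v$ is a set $\{a\in\RR:|a|_v\le X_v\text{ for }v\in T\}$. The product formula and Dirichlet's unit theorem give the following two facts.
\begin{itemize}
\item[(B1)] A residue class modulo $a$ meets a box of volume $X$ in $O(1+X/\N a)$ elements.
\item[(B2)] If $\prod Y_v\asymp\N a$, then $|u^2a|_v\asymp Y_v$ for all $v\in T$ and some $u\in\RR^\times$.
\end{itemize}

Let $K/k$ be a quadratic extension, and let $L$ be a ray class field of $K$ that is Galois over $k$ and unramified outside $T$. Fix $\sigma\in\mathrm{Gal}(L/K)$. Let $\mathcal P$ be the set of places $p\notin T$ of $k$ that split in $K$ and have a factor with Frobenius $\sigma$. Let $\mathcal E$ be the finite group of classes $e\in k^\times/k^{\times2}$ with $\sqrt e\in L$.

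Given a finite set $P\subseteq\mathcal P$, let $\varpi\in\RR$ generate the product of its primes. Call a square class \textit{biased} if it is a square in $k_p$ for at least $11/12$ of the primes $p\in P$. Let $\delta\in\RR^\times$ be a square in $K$, and let $m\equiv\varpi^2\pmod{\varpi^3}$. Then $m\delta$ and $4-m\delta$ are coprime in $\RR$, and both are squares at all $p\in P$. We call $m$ \textit{bad for $\delta$} if there is a biased class
\[
e\notin\mathcal E\cdot\langle m\delta,\ 4-m\delta\rangle
\]
whose valuation is even at every prime of $\RR$ where that of $m(4-m\delta)$ is even.

\begin{lemma}\label{bad}
Let $A>0$. For every large $X$ there is a non-empty $P\subseteq\mathcal P$, with $\N\varpi=X^{o(1)}$ and $\sum_{p\in P}1/\N p\le1$, having the following property. For each fixed $\delta$, a box of volume $X$ with all $X_v\ge1$ contains $O(X\,\N\varpi^{-3}\log^{-A}X)$ elements bad for $\delta$.
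\end{lemma}
\begin{proof}
For a square class $e$ define $\N e$ and $\tau(e)$ using a squarefree representative in $\RR$. Let $\mathcal P(Z)$ consist of the $p\in\mathcal P$ with $Z<\N p\le2Z$, so that $|\mathcal P(Z)|\asymp Z/\log Z$. Let $n=[k:\mathbb Q]$, let $b$ be a large constant, and put
\[
Z_1=\log^bX,\qquad Z_2=\exp\sqrt{\log X},\qquad d=\lceil b\log\log X\rceil.
\]
Call $e$ \textit{exceptional} if, for both $i=1,2$, it is a square at more than $2/3$ of the primes of $\mathcal P(Z_i)$.

The Siegel--Walfisz theorem for $K$ \cite{gol} says that a non-trivial Hecke character of finite order and conductor norm $\log^{O(1)}Z$ has sum $o(Z/\log Z)$ over the prime ideals of norm at most $Z$, uniformly. If $e\notin\mathcal E$, the character of $K(\sqrt e)/K$ has only non-trivial twists by characters of $\mathrm{Gal}(L/K)$. Using $Z_2$, we see that no $e\notin\mathcal E$ with $\N e\le Z_1^{3n}$ is exceptional.

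Let $Q\ge Z_1^{3n}$. By (B2), the classes with $\N e\le Q$ have squarefree representatives in a cube of side $O(Q^{1/n})$ in a fixed fractional ideal of $k$ supported in $T$. For distinct $p,p'\in\mathcal P(Z_1)$, the product of the Legendre symbols at $p$ and $p'$ has mean zero and period $O(Z_1^2)$. So its sum over the cube is $O(Z_1^2Q^{1-1/n})=O(Q/Z_1)$. Summing $\bigl(\sum_{p\in\mathcal P(Z_1)}(e/p)\bigr)^2$ over the cube, we find that $O(QZ_1^{-1/2})$ of these classes are exceptional.

Form $P$ by choosing $d$ random primes from each of $\mathcal P(Z_1)$ and $\mathcal P(Z_2)$. A biased class is a square at $5/6$ or more of each half. By Hoeffding's inequality a non-exceptional class is biased with probability at most $\exp(-d/18)$. So for some $P$ the sum of $1/\N e$ over the biased $e\notin\mathcal E$ with $\N e\le X$ is $O(\log^{1-b/18}X)$. Since $\sum_{\N e\le X}\tau(e)^2/\N e\ll\log^4X$, the Cauchy--Schwarz inequality gives, for $b$ large,
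\begin{equation}\label{biased}
\sum_{\substack{e\notin\mathcal E\text{ biased}\\ \N e\le X}}\frac{\tau(e)}{\N e}\ll\log^{-A}X.
\end{equation}

Now let $m$ be bad. Multiplying $e$ by $m\delta$ and $4-m\delta$ as needed, we get a biased class $e_1e_2\notin\mathcal E$ such that
\[
m=e_1f_1,\qquad 4-m\delta=e_2f_2,\qquad \N e_i\ll X^{1/2}.
\]
Here the $e_i$ are squarefree and prime to $\varpi$. Fix a small $\eta>0$. If $\N(e_1e_2)\le X^{1-\eta}$, then $m$ lies in a single class modulo $\varpi^3e_1e_2$. By (B1) and \eqref{biased} the number of such $m$ is within the required bound.

Otherwise $X^{1/2-\eta}\ll\N e_i\ll X^{1/2}$. Divide this range into $O(\log^2X)$ parts $\N e_i\asymp\lambda_iX^{1/2}$, and fix an archimedean place $v_0$. By (B2) we may assume that $|e_i|_{v_0}\asymp\lambda_iX_{v_0}^{1/2}$ and that $|e_i|_v\asymp X_v^{1/2}$ for $v\neq v_0$. The matrix
\[
\begin{pmatrix}e_1&e_2\\-f_2/4&\delta f_1/4\end{pmatrix}\in\SL_2(\RR)
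\]
determines $m$. It lies in $a_1H_Ra_2$, where $|H_R|\asymp X$ and the $a_i$ are diagonal matrices at $v_0$ of norm $O(X^\eta)$ depending only on the part. Its class modulo $\varpi^3$ is determined by those of $e_1$ and $e_2$. As $e_1e_2$ is biased, Hoeffding's inequality leaves at most $\N\varpi^6\exp(-d/2)$ possible classes, out of $\gg\N\varpi^9$. By lemma \ref{count} each part contributes
\[
O\bigl(X\,\N\varpi^{-3}\exp(-d/2)+X^{1-\kappa+2C\eta+o(1)}\bigr).
\]
This suffices if $\eta$ is small and $b$ is large.
\end{proof}

\section{Some conjugate products}

\begin{theorem}\label{key}
Let $\Delta'\le\Delta$ be torsion-free principal congruence subgroups. Let $x,y\in\Delta$ be non-trivial elements with the same trace, let $\xi$ be admissible for $x$, and put $x'=\xi x\xi^{-1}$. Then there are $w\in\Delta'$ and $y'\in\Delta$ such that
\[
x^jwy^{-j}w^{-1}\quad\text{is conjugate in $\Delta$ to}\quad x'^jy'^{-j}
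\]
for at least $J/12$ values of $j\in\{1,\dots,J\}$. In particular, $\Psi(x,wyw^{-1},x')$ holds if $\Gamma$ contains the image of $\Delta$.
\end{theorem}
\begin{proof}
Let $\mathfrak n$ be the level of $\Delta$ and let $K=k(x)$. Write $y=\iota x\iota^{-1}$ and $\xi=\zeta\alpha\bar\alpha^{-1}$, with $\zeta\in\widehat\Delta$ and $\alpha$ as in the definition of admissibility. We may assume that $\alpha_v=1$ for almost all $v$. We consider elements $\omega\in D^\times$ such that
\begin{equation}\label{family}
\alpha\omega\alpha^{-1}\in\widehat\Delta'\iota.
\end{equation}
Put $m=m(\omega)$ and $g_j=x^j\omega x^{-j}\omega^{-1}$ for $1\le j\le J$. Then $\alpha g_j\alpha^{-1}\in\widehat\Delta$. By \eqref{trace} the trace of $g_j$ is $t_j=2-m\delta_j$, so
\[
t_j^2-4=-m\delta_j(4-m\delta_j).
\]

\textit{Step 1: fixed local conditions.} Choose a finite set of primes $\Sigma$ so large that $\OO_{S\cup\Sigma}$ is principal, $\sum_{q\notin\Sigma}\N q^{-2}<1/(50J)$, and at every prime $v\notin\Sigma$
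\[
\alpha_v=1,\quad \Delta'_v=\DD_v^1,\quad \iota\in\DD_v^\times,\quad \DD_v=\OO_v[x]\oplus\OO_v[x]\jmath,\quad 2,\jmath^2,\delta_1,\dots,\delta_J\in\OO_v^\times.
\]
At each $v\in\Sigma$, confine $\omega$ to a non-empty open part of \eqref{family} on which the numbers $t_j^2-4$ are non-zero and have constant valuations. Then $\OO_v[g_j]$ has bounded index in the maximal order of $k_v[g_j]$. So there is $M$, independent of $\omega$, such that
\begin{equation}\label{exponent}
\alpha_vh^M\alpha_v^{-1}\in\Delta_v\quad\text{for all $v\in\Sigma$ and all integral $h\in k(g_j)$ of norm one.}
\end{equation}
Let $2^a$ be the exact power of $2$ dividing $4M$.

Let $U$ be the compact open group of all $u\in(K\otimes\A)^\times\cap\widehat\DD^\times$ such that $u\equiv1\pmod{\mathfrak n}$ and $u\widehat\Delta'\iota u^{-1}=\widehat\Delta'\iota$. Take a ray class field $L$ of $K$, with conjugation-invariant modulus supported over $S\cup\Sigma$. Take it so large that $\mu_{2^a}\subset L$ and the unit ideles defining $L$ lie in $U$ outside $S$.

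By admissibility, the Artin symbol of $\nr\alpha$ in $\mathrm{Gal}(k(\mu_{2^a})/k)$ is a square. So for some idele $z$ of $k$ the Artin symbol $\sigma\in\mathrm{Gal}(L/K)$ of $\alpha z$ fixes $\mu_{2^a}$. These $L$ and $\sigma$ determine $\mathcal E$ and, once $T$ is fixed below, $\mathcal P$. Let $p\in\mathcal P$, and let the idele $\pi$ be a uniformizer at a factor of $p$ with Frobenius $\sigma$. Then $\N p\equiv1\pmod{2^a}$, and outside $S$ we have
\begin{equation}\label{beta}
\beta=\alpha\pi^{-1}u^{-1}z\quad\text{for some }\beta\in K^\times,\ u\in U.
\end{equation}

For each $1\ne e\in\mathcal E$ and each $j$, choose a new prime $q_{e,j}\notin\Sigma$. We ask that $e$ be a non-square unit there, and that $4+\delta_j$ and all $\delta_j-\delta_i$ with $i\ne j$ be units. Require $4-m\delta_j$ to have valuation $1$ at $q_{e,j}$. This is possible, because $m$ and $1+m$ are then units, and units are local norms from $K$.

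Let $T$ be the union of $S$, $\Sigma$ and these primes, and let $\RR=\OO_T$. By strong approximation all the conditions so far hold on a coset $\Lambda\omega_0$. Here $\Lambda$ is a principal congruence subgroup of the maximal order $D\cap\alpha^{-1}\widehat\DD\alpha$, of level supported in $T$. On this coset $m\in\RR$.

\textit{Step 2: the choice of $\omega$.} Let $H$ be the product of the groups $D_v^1$ over $v\in S\setminus S_0$, and give all radii $R_v$ the same large value $R$. For $\omega\in(\Lambda\cap H_R)\omega_0$, the number $m$ lies in a box of volume $X\asymp|H_R|$, with $X_v\asymp R^2$ on $S\setminus S_0$ and $X_v\asymp1$ elsewhere. Take $P$ from lemma \ref{bad}, with $A$ to be chosen, and put $Y=X/\N\varpi^3$.

For $p\in P$ identify $\DD_p$ with $\mathrm M_2(\OO_p)$ so that $x$ is diagonal and $\pi=\diag(\varpi,1)$. Let $\Omega$ be the set of $\omega\in(\Lambda\cap H_R)\omega_0$ that are diagonal modulo every $p\in P$ and satisfy $m\equiv\varpi^2\pmod{\varpi^3}$. The off-diagonal entries of such $\omega$ have valuation exactly $1$ at each $p\in P$. Among the matrices modulo $p^3$ with determinant $\nr\iota$, these conditions hold for the proportion $\N p^{-3}(\N p-1)/(\N p+1)$. So $|\Omega|\asymp Y$ by lemma \ref{count}.

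Let $r(m)$ be the number of $\omega\in\Omega$ with a given value of $m$. That value fixes the norms of the $T$-integers $\omega_1$ and $\omega_2/\varpi$ of $K$. An ideal has $\log^{O(1)}X$ generators of size $X^{O(1)}$. Hence
\[
r(m)\ll\tau(m+1)\,\tau(m/\varpi^2)\log^{O(1)}X.
\]
Every non-zero $c\in\RR$ has a divisor $c'$ with $\N c'\le\N c^{1/2}$ and $\tau(c)\le2\tau(c')^3$, as in \cite{lan}. Indeed, apart from at most one prime, $c$ is a product of three factors of norm at most $\N c^{1/2}$. Since $m+1$ and $m/\varpi^2$ are prime to $\varpi$, (B1) and the Cauchy--Schwarz inequality give
\[
\sum_m r(m)^2\ll Y\log^{C_1}X,
\]
with $C_1$ independent of $A$. Take $A>C_1$. Then any set of $O(Y\log^{-A}X)$ values of $m$ accounts for $o(Y)$ elements of $\Omega$.

We may therefore discard the $m$ that are bad for some $\delta_j$. By (B1) we may also discard those with $|m|_{v_1}\le R$ or $|m|_{v_2}\le R$. Finally consider the primes $q\notin T\cup P$ whose square divides $m$ or some $4-m\delta_j$. For a small fixed $\eta>0$, those with $\N q>X^\eta$ affect $O(YX^{-\eta}+X^{1/2})$ values of $m$, which we discard too.

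For $\N q\le X^\eta$ we count $\omega$ directly. A given value of $\nr\omega_1$ or of $\nr\omega_2$ modulo $q^2$ is attained by at most $3\N q^2$ residues. So a given class of $m$ modulo $q^2$ has local density at most $12\N q^{-2}$. By lemma \ref{count} and the choice of $\Sigma$, these primes remove less than half of $\Omega$ for large $R$.

Fix a remaining $\omega$. For every $j$ it has the following properties:
\begin{itemize}
\item $m$ is not bad for $\delta_j$;
\item $t_j^2-4$ is a square at $v_1$ and $v_2$, because $m$ is large there;
\item $t_j^2-4$ has valuation at most $1$ at every prime outside $\Sigma\cup P$.
\end{itemize}

\textit{Step 3: the second unit.} Fix $j$, put $F=k(g_j)$, and let $U_F$ be the group of $S$-integral elements of $F$ of norm one. Both $v_1$ and $v_2$ split in $F$, so $U_F$ has rank at least $2$ and $|U_F/U_F^2|\ge8$. By Hilbert's theorem 90, the spinor norm $\nu(c/\bar c)=\nr c$ is a homomorphism $U_F\to k^\times/k^{\times2}$ with kernel $U_F^2$. We have $\nu(h)=2+\tr h$ for $h\ne-1$, so
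\[
\nu(-g_j)=m\delta_j,\qquad \nu(g_j)=4-m\delta_j.
\]
Choose $h_j\in U_F$ with $\nu(h_j)$ outside the subgroup generated by these two classes.

If $c/\bar c\in U_F$, then $c$ and $\bar c$ generate the same ideal. So $\nu(h_j)$ has even valuation at the primes unramified in $F$. Moreover, $\nu(U_F)\cap\mathcal E$ is trivial: the prime $q_{e,j}$ ramifies in $F$, so the non-square unit $e$ is not a local norm there. Since $m$ is not bad, $\nu(h_j)$ is not biased.

It follows that there is one prime $p\in P$ at which $\nu(h_j)$ is a non-square for at least $J/12$ values of $j$. Fix $p$ and such a $j$.

At every $p'\in P$ we have $g_j=1+\varpi Z$, where $Z$ is invertible and antidiagonal modulo $p'$. So $\OO_{p'}[Z]$ is the maximal order of $F\otimes k_{p'}$. At the primes $v\notin\Sigma\cup P$ the order $\OO_v[g_j]$ is maximal. Together with \eqref{exponent}, this gives $\alpha h_j^M\alpha^{-1}\in\widehat\Delta$.

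The numbers $-1$, $m\delta_j$ and $4-m\delta_j$ are squares at $p$, so $p$ splits in $F$. If $\lambda$ is an eigenvalue of $h_j$ at $p$, then $\nu(h_j)=(1+\lambda)^2/\lambda$. Thus $\lambda$ is a non-residue, and its order modulo $p$ is divisible by $2^a$. Hence some power $h$ of $h_j^M$ has order $4$ modulo $p$. This $h$ has trace zero modulo $p$ and lies in $\OO_p[Z]$, so it is antidiagonal modulo $p$.

\textit{Step 4: the conjugation.} Take $\beta$ from \eqref{beta} and put
\[
w=\beta\omega\beta^{-1}\iota^{-1},\qquad y'=\xi\beta^{-1}\omega x\omega^{-1}\beta\xi^{-1},\qquad \gamma=\xi\beta^{-1}h\bar\beta.
\]
These elements lie in $D^1$, and $w,y'$ do not depend on $j$. Write $\omega'=\alpha\omega\alpha^{-1}$. By \eqref{beta},
\begin{align*}
w\iota&=u^{-1}\pi^{-1}\omega'\pi u,\\
y'&=\zeta u\pi\,(\omega'x\omega'^{-1})\,\pi^{-1}u^{-1}\zeta^{-1},\\
\gamma&=\zeta u\pi\,(\alpha h\alpha^{-1})\,\bar\pi^{-1}\bar u^{-1}.
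\end{align*}
At $p$ the matrix $\omega$ is diagonal modulo $p$, so its conjugates by $\pi^{\pm1}$ are integral. The matrix $\pi h\bar\pi^{-1}$ is integral because $h$ is antidiagonal modulo $p$. Using \eqref{family} and the definition of $U$ at the other primes, we get $w\in\Delta'$ and $y',\gamma\in\Delta$. Finally $\beta g_j\beta^{-1}=x^jwy^{-j}w^{-1}$. Since $h$ commutes with $g_j$,
\[
\gamma(\beta g_j\beta^{-1})\gamma^{-1}=\xi\beta^{-1}g_j\beta\xi^{-1}=x'^jy'^{-j}.\qedhere
\]
\end{proof}

\section{Some Diophantine relations}

\begin{theorem}\label{open}
Let $q_1,\dots,q_r$ be primes at which $D$ splits. Every subgroup of $\Gamma$ that is open in the topology induced from $\prod\PGL_2(k_{q_i})$ is Diophantine.
\end{theorem}
\begin{proof}
Identify a torsion-free principal congruence subgroup $\Delta$ with a subgroup of $\Gamma$. Take $\alpha_0,\xi,\Sigma$ as in lemma \ref{close}, and let $\theta$ be conjugation by $\xi$. We first show that $\Gamma\cap\theta^{-1}\Gamma$ is Diophantine.

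Let $W(a,b)=aba^{-1}b^{-2}$. For $a,b\in D^1$ the elements $W(a,b)$ and $W(a^{-1},b^{-1})$ have the same trace, since the trace of a word is a polynomial in $\tr a$, $\tr b$ and $\tr ab$ \cite{hor}. Choose a prime $q\notin\Sigma$ of large residue characteristic such that $\Gamma\subseteq\PGL_2(\OO_q)$ and $2\equiv s^2\pmod q$ for some $s$. For $v\in\Sigma$ choose a non-central $b_v\in\Delta_v\cap k_v[\alpha_0]$. Let $\mathcal A$ be the set of triples $(a,b,c)\in\Delta^3$ that are very close to $(1,b_v,1)$ at all $v\in\Sigma$ and satisfy
\[
a\equiv\begin{pmatrix}s&0\\0&s^{-1}\end{pmatrix},\qquad b\equiv\begin{pmatrix}1&1\\0&1\end{pmatrix},\qquad c\equiv1\pmod q.
\]
This set is Zariski dense by strong approximation, and $\theta$ maps it into $\Delta^3$. For $(a,b,c)\in\mathcal A$ and $z,z'\in\Gamma$ put
\[
x=W(a,bzcz^{-1}),\quad y=W(a^{-1},(bzcz^{-1})^{-1}),\quad x'=W(\theta a,(\theta b)z'(\theta c)z'^{-1}).
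\]
Consider the Diophantine condition $\exists w\ \Psi(x,wyw^{-1},x')$ on $(z,z')$. If $z\in\Delta\cap\theta^{-1}\Delta$ and $z'=\theta z$, then $x$ is close to $b_v^{-1}$ at all $v\in\Sigma$. So the condition holds, by lemma \ref{close} and theorem \ref{key}.

Conversely, suppose that it holds for some $z,z'\in\Gamma$. Modulo $q$ we have $x\equiv1$ and $y\equiv\left(\begin{smallmatrix}1&3/2\\0&1\end{smallmatrix}\right)$. So $wyw^{-1}\ne x^{\pm1}$. Also $y$ is non-central, so $x\ne1$, and therefore $x$ has infinite order. Put $f(a,b)=\tr W(a,b)^{n_0}$ and $\tilde z=\theta^{-1}z'$. Lemma \ref{sound} gives
\begin{equation}\label{rigid}
f(a,bzcz^{-1})=f(a,b\tilde zc\tilde z^{-1}).
\end{equation}
The elements $g\in\SL_2(\bar k)$ for which $f(a,bg)=f(a,b)$ identically form a proper normal subgroup, so they are central. Hence the equations \eqref{rigid} for all triples in $\mathcal A$ force $z=\tilde z$ in $\PGL_2(\bar k)$. By Hilbert's basis theorem finitely many triples suffice. We obtain a Diophantine set of elements $z$ lying between $\Delta\cap\theta^{-1}\Delta$ and $\Gamma\cap\theta^{-1}\Gamma$. The latter group is a finite union of its translates.

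By weak approximation the elements $\xi$ are dense in $\prod\SL_2(k_{q_i})$. Only the identity of $\prod\PGL_2(k_{q_i})$ has a bounded orbit under conjugation by this group. Since the closure of $\Gamma$ is compact, any open subgroup of $\Gamma$ contains a finite intersection of the groups $\Gamma\cap\theta^{-1}\Gamma$, and with finite index.
\end{proof}

The reduced norm maps $\Gamma$ onto a finite subgroup of $k^\times/k^{\times2}$, and each non-trivial class is a non-square at some split prime. So theorem \ref{open} gives a Diophantine normal subgroup $\Gamma_1$, open at finitely many split primes, whose elements lift to $D^1$. We may assume that they have lifts congruent to $1$ modulo a fixed split prime $q_0$ of large residue characteristic, and we identify them with these lifts. Then $\Gamma_1$ is torsion-free. Moreover, on $\Gamma_1$ the equality $\tr x^{n_0}=\tr x'^{n_0}$ implies $\tr x=\tr x'$, because no non-trivial root of unity of degree at most $4$ over $k$ is congruent to $1$ above $q_0$.

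Fix a principal congruence subgroup $\Delta\le\Gamma_1$, of level $\mathfrak n$, and non-commuting elements $c_1,c_2\in\Delta$. Admissibility will refer to this $\Delta$.

\begin{lemma}\label{approx}
There is a Diophantine relation $x\approx x'$ on $\Gamma_1$ with the following properties. If $x\approx x'$ and $x\ne1$, then $\tr x=\tr x'$. If $\xi$ is admissible for $x$, then $x\approx\xi x\xi^{-1}$.
\end{lemma}
\begin{proof}
Choose a normal subgroup $\Gamma_2\le\Gamma_1$, open at $q_0$, with $[c_1,c_2]\notin\Gamma_2$. Let $x\approx x'$ mean that for $i=1,2$ there is $w_i\in\Gamma_2c_i$ with $\Psi(x,w_ixw_i^{-1},x')$. The elements $w_1,w_2$ do not commute, so one of them does not commute with $x\neq1$. It cannot invert $x$, since it would then have order $4$. So the first claim follows from lemma \ref{sound}. The second is theorem \ref{key} with $y=c_ixc_i^{-1}$ and $\Delta'\le\Gamma_2\cap\Delta$.
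\end{proof}

\begin{lemma}\label{ineq}
The set $\Gamma_1\setminus\{1\}$ is Diophantine.
\end{lemma}
\begin{proof}
Let $c\in\{c_1,c_2\}$. Choose a prime $q$ split in $k(c)$, with $q\nmid2\mathfrak n((\tr c)^2-4)$ and $\Gamma\subseteq\PGL_2(\OO_q)$. Take coordinates at $q$ in which $c$ is diagonal. Finiteness of ray class groups gives $\xi_0\in k(c)\cap D^1$ that lies in $\Delta_v$ at all primes $v\ne q$ and equals $\diag(\lambda,\lambda^{-1})$ at $q$, where $\lambda$ has valuation $-2s<0$. Choose $M$ such that every $M$-th power in $\Gamma_1$ lies in $\Delta$ and is congruent to $1$ modulo $q$. Consider the following condition on $z\in\Gamma_1$.
\begin{quote}
There is $z'\in\Gamma_1$, with upper right entry non-zero modulo $q^{4s+1}$, such that $cz^M\approx cz'$ and $c^{-1}z^M\approx c^{-1}z'$.
\end{quote}
It is Diophantine by theorem \ref{open}. It fails for $z=1$: adding the two equalities of traces would give $\tr z'=2$, and so $z'=1$.

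If $z\ne1$, choose $c$ not commuting with $z^M$. Since $D$ is a division algebra, both off-diagonal entries of $z^M$ are non-zero. For a suitable $\xi=\xi_0^n$ with $n\ge0$, the upper right entry of $z'=\xi z^M\xi^{-1}$ has valuation between $1$ and $4s$. Then $z'\in\Delta$ and $z'\equiv1\pmod q$.

It remains to check that $\xi$ is admissible for $x=c^{\pm1}z^M$. Both $x$ and $\xi x\xi^{-1}=c^{\pm1}z'$ are congruent to $c^{\pm1}$ modulo $q$. So they equal $\zeta_1g\zeta_1^{-1}$ and $\zeta_2g\zeta_2^{-1}$, with $g$ diagonal and $\zeta_i\in\SL_2(\OO_q)$. The matrix $\zeta_2^{-1}\xi\zeta_1$ commutes with $g$ and has the same operator norm as $\xi$. So it is $\diag(\mu,\mu^{-1})$, where $\mu$ has even valuation. Take $\alpha_q=\zeta_1\diag(\mu,1)\zeta_1^{-1}$, and $\alpha_v=1$ at the other primes.
\end{proof}

Let $D_0$ be the space of pure quaternions. An element $1\ne x\in\Gamma_1$ determines the point $[x]=k(x-\bar x)$ of the projective plane $\mathbb P(D_0)$. Two elements determine the same point exactly when they commute. Let $\mathcal U$ be the set of points $kX$ such that $X^2$ is a square in $k_{v_1}$. It is non-empty, open in the $v_1$-topology and invariant under conjugation. By Dirichlet's theorem each of its points is $[x]$ for some $x\in\Delta$.

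\begin{lemma}\label{col}
There is a Diophantine relation on $(\Gamma_1\setminus\{1\})^3$ that implies collinearity of $[x_1],[x_2],[x_3]$, and that holds whenever these points are collinear and lie in $\mathcal U$.
\end{lemma}
\begin{proof}
We imitate the definition of a line by equidistance from two points. Choose $M$ such that all $M$-th powers in $\Gamma_1$ lie in $\Delta$. Let $\Phi(x_1,x_2,x_3)$ say that there are $y\ne y'$ in $\Gamma_1$ with
\[
1\neq x_i^{\pm M}y\approx x_i^{\pm M}y'\qquad\text{for }i=1,2,3\text{ and both signs}.
\]
Then $y-y'$ is orthogonal to each $k(x_i)$ for the trace form. So it is a non-zero pure quaternion orthogonal to all $[x_i]$, and these points are collinear.

Conversely, let $[x_i]=kX_i$ be distinct collinear points of $\mathcal U$. Scale so that $X_1+X_2+X_3=0$, put $N_i=\nr X_i$, and suppose that $N_1\ne N_2$. Choose $s_3\in k$ large at all places of $S$, and put
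\[
r=\frac{s_3^2-N_3}{(N_1-N_2)s_3},\qquad s_1=-N_1r,\qquad s_2=N_2r,\qquad \xi_i=\frac{s_i+X_i}{s_i-X_i}.
\]
All $s_i$ are large, so $\nr(s_i+X_i)=s_i^2+N_i$ is a square at every place of $S$. The element $\xi_i$ is proportional to $\rho_i+X_i$, where $\rho_i=(s_i-N_i/s_i)/2$. One checks that $\rho_1+\rho_2+\rho_3=0$. So the $\xi_i$ are linearly dependent, and both $\xi_1^{-1}\xi_2$ and $\xi_1^{-1}\xi_3$ lie in $k(Y)$, where $Y$ is the pure part of $(\rho_1-X_1)(\rho_2+X_2)$.

As $s_3\to\infty$ at $v_1$, the point $kY$ tends to $k(N_1X_2+N_2X_1)$. The square of this vector is $-N_1N_2N_3=X_1^2X_2^2X_3^2$. So $kY\in\mathcal U$ for large $s_3$.

Take $1\ne y\in\Delta\cap k(Y)$. Replacing it by a power, make it very close to $1$ at a large finite set of primes. The element $y'=\xi_iy\xi_i^{-1}\in\Delta$ does not depend on $i$. It differs from $y$, because otherwise $\xi_1$ and $\xi_2$ would commute. By lemma \ref{close}, $\xi_i$ is admissible for $x_i^{\pm M}y$, and it conjugates this element to $x_i^{\pm M}y'$. Thus $\Phi$ holds.

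The required relation says that either two of the $x_i$ commute, or $\Phi(x_1,x_2,x_4)$ and $\Phi(x_1,x_3,x_4)$ hold for some $x_4$ not commuting with $x_1$. Indeed, for all but finitely many points $[x_4]\in\mathcal U$ of the line, both triples satisfy the assumption $N_1\ne N_2$.
\end{proof}

\section{Main results}

Let $\rho\colon\Gamma\to\mathrm{SO}(D_0)\subseteq k^9$ be the action by conjugation; it is faithful. Call a subset of $k^n$ \textit{definable} if it can be built from polynomial equations and inequations over $k$ and the predicate $\rho(\Gamma)$, using conjunction, disjunction and existential quantifiers.

\begin{theorem}\label{transfer}
The preimage in $\Gamma^n$ of a definable subset of $k^{9n}$ is Diophantine.
\end{theorem}
\begin{proof}
We use von Staudt's construction. Choose coordinates on $\mathbb P(D_0)$ such that $\mathcal U$ contains the affine points $(0,0)$, $(1,0)$ and the points at infinity of the two axes and of the diagonal. Say that $x\in\Gamma_1\setminus\{1\}$ is a \textit{code} of $a\in k$ if $[x]=(a,0)$. Every $a$ that is small at $v_1$ has a code.

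Starting from $(a,0)$ and $(b,0)$, intersections of lines through the five fixed points give $(b,b)$, $(a,b)$, $(0,b)$ and $(1,b)$. We have $c=a+b$ if and only if $(0,b)$ and $(a,c)$ lie on a line of slope $1$. We have $c=ab$ if and only if $(0,0)$, $(1,b)$ and $(a,c)$ are collinear. For small $a,b,c$ all these points lie in $\mathcal U$. So lemmas \ref{ineq} and \ref{col} give Diophantine conditions on codes that always imply these equations, and that follow from them for small values.

Every element of $k$ is a ratio of two arbitrarily small elements. Clear denominators in a polynomial system and multiply it by a small constant. It then becomes a Diophantine condition on pairs of codes. This condition implies the system, and it holds for all sufficiently small representations of any solution. Inequations in $k$ are existential, and disjunctions are covered by lemma \ref{unions}.

Every point of $\mathcal U$ is the intersection of two distinct lines, each passing through two distinct points $(a,b)$ with small coordinates. So its homogeneous coordinates can be expressed in the same way. Fix four points $[x_i]\in\mathcal U$ in general position. Then $\rho(g)$ is the only element of $\mathrm{SO}(D_0)$ that maps each $[x_i]$ to $[gx_ig^{-1}]$. This expresses the graph of $\rho$, and hence the predicate $\rho(\Gamma)$.
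\end{proof}

\begin{lemma}\label{integers}
The ring $\OO$ is definable.
\end{lemma}
\begin{proof}
The preimage $\widetilde\Gamma$ of $\Gamma$ in $D^1$ is definable. There are finitely many conjugacy classes of maximal orders in $D$, and finitely many cosets of $\widetilde\Gamma$ cover the norm-one groups of their representatives. The traces of the elements of these cosets form a definable set with bounded denominators. It contains every $t\in\OO$ such that $t^2-4$ is a non-square at all places where $D$ ramifies. Clear the denominators and take finitely many translates. For any constant $C$ we obtain a definable set $\mathcal T$ with
\[
\{t\in\OO:|t|_v\le C\text{ for }v\in S_0\}\subseteq\mathcal T\subseteq\OO.
\]
If $S_0$ is empty, we are done. Otherwise it suffices to find a definable set $\mathcal Z$ with $\Z\subseteq\mathcal Z\subseteq\OO$. Indeed, for large $C$ we then have $\OO=\mathcal T+\sum b_i\mathcal Z$, where the $b_i$ form an integral basis of $k$.

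Every number field has an elliptic curve of rank one \cite{kp2,zyw}. Let $E$ be such a curve, given by an integral short Weierstrass equation in coordinates $x,y$, and put $z=x/y$. By a \textit{pole} we mean a prime of negative valuation. Let $Q'$ be a non-zero multiple of $Q\in E(k)$. By the theory of the formal group, each pole of $x(Q)$ is a pole of $x(Q')$ of at least the same order, and $z(Q')/z(Q)$ is integral there.

For a point of infinite order, every sufficiently large integer is the order of its reduction at some prime \cite{ch}. So for a suitably divisible $r$ the group $G=rE(k)$ has the following properties. It is infinite cyclic. Its closure in $\prod_{v\in S_0}E(k_v)$ is a connected torus. If $Q_1,Q_2\in G\setminus\{0\}$ and every pole of $x(Q_1)$ is a pole of $x(Q_2)$, then $Q_2\in\Z Q_1$.

For a large prime number $n$, the torus contains a point $Q_0$ of order $n$ all of whose components are non-zero. Take $C$ larger than all $|x(Q_0)|_v+2$. Let $\mathcal Z$ consist of $0$ and of those $\lambda\in k$ for which there are $s\in\mathcal T$ and non-zero $Q_1,Q_2\in G$ such that
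\begin{gather*}
x(Q_1)\in\mathcal T+\mathcal Tx(Q_2),\qquad \lambda\in\mathcal T+\mathcal Tx(Q),\\
(1-s)x(Q)\in\mathcal T,\qquad s(\lambda-\mu)\in\mathcal T,
\end{gather*}
where $Q=nQ_1$ and $\mu=z(nQ_2)/z(Q)$.

The first condition gives $Q_2\in\Z Q_1$. By the second, a pole of $\lambda$ would be a pole of $x(Q)$. At such a prime $\mu$ is integral and $s$ is a unit, which contradicts the last condition. So $\mathcal Z\subseteq\OO$.

Let $0\ne\lambda\in\Z$. Take $Q_1$ very close to $Q_0$, and put $Q_2=\lambda Q_1$. At $S_0$, the number $x(Q)$ is then large and $\mu$ is close to $\lambda$. Since non-zero ideals are dense at $S_0$, in any representation $t_1+t_2c$ of an element of $\OO+\OO c$ we may choose $t_2$ close to prescribed values at $S_0$. Taking $t_2$ close to $0$ gives the first condition, and taking it close to $\lambda/x(Q)$ gives the second. The denominator ideals of $\mu$ and $x(Q)$ are coprime. So there is $s$ in the former, congruent to $1$ modulo the latter, and arbitrarily close to $1$ at $S_0$. This gives the last two conditions.
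\end{proof}

We enumerate $\Gamma$ by words in a finite generating set.

\begin{theorem}\label{main}
Let $\Gamma$ be a congruence lattice attached to a quaternion division algebra that splits at two or more places of $S$. A subset of $\Gamma^n$ is Diophantine if and only if it is recursively enumerable.
\end{theorem}
\begin{proof}
The map $\rho$ is computable, so the word problem is solvable and Diophantine sets are recursively enumerable.

Conversely, the valuation ring of any finite place is Diophantine in $k$ \cite[chapter 4]{shl}. So the ring of integers $\OO_k$ is definable, by lemma \ref{integers}. The subring $\Z$ is Diophantine in $\OO_k$ by the theorem of Koymans and Pagano \cite{kp1}; see also \cite{abhs}. By Matiyasevich's theorem, every recursively enumerable subset of $k^{9n}$ is therefore definable. Apply theorem \ref{transfer} to the image of the given set under $\rho$.
\end{proof}

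\begin{theorem}\label{undec}
The rings $\Z$ and $\OO$ are e-interpretable in every such lattice $\Gamma$, and the Diophantine problem for $\Gamma$ is undecidable. The same holds for $\DD^\times$ and for every congruence subgroup of $\DD^1$.
\end{theorem}
\begin{proof}
Transport the ring structure along a computable bijection onto an infinite cyclic subgroup of $\Gamma$. This subgroup and the graphs of the operations are recursively enumerable, hence Diophantine. Undecidability follows by applying theorem \ref{main} to a recursively enumerable set that is not recursive.

In the remaining groups the center is the centralizer of a finite set, and the quotient by it is a congruence lattice. Equations in the quotient translate into equations in the group.
\end{proof}

\begin{theorem}\label{even}
Let $\mathcal B$ be a central division algebra over $k$ of even degree $2r\ge4$, split at some place $v\in S$. Then $\Z$ is e-interpretable in every congruence $S$-arithmetic subgroup $\Lambda$ of $\SL_1(\mathcal B)$, and the Diophantine problem for $\Lambda$ is undecidable.
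\end{theorem}
\begin{proof}
By the Grunwald--Wang theorem, $\mathcal B$ has a maximal subfield, cyclic over $k$, in which $v$ splits completely. Let $l$ be its subfield of degree $r$. The centralizer $B$ of $l$ is a quaternion division algebra over $l$, split at the $r\geq2$ places above $v$.

By Dirichlet's theorem there is $c\in\Lambda\cap l$ whose absolute value at one of these places is larger than at the others. Then $k(c)=l$, so $\Lambda\cap B$ is the centralizer of $c$ in $\Lambda$. Its center $\Lambda\cap l$ is also the centralizer of a finite set. The quotient is a congruence lattice in $B^\times/l^\times$, so theorem \ref{undec} applies.
\end{proof}

\begin{thebibliography}{99}

\bibitem{abhs} L. Alp\"oge, M. Bhargava, W. Ho, A. Shnidman. Rank stability in quadratic extensions and Hilbert's tenth problem for the ring of integers of a number field. arXiv:2501.18774.

\bibitem{am} N. Avni, C. Meiri. On the model theory of higher rank arithmetic groups. arXiv:2008.01793.

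\bibitem{bmr} G. Baumslag, A. Myasnikov, V. Remeslennikov. Algebraic geometry over groups I. \textit{J. Algebra} 219 (1999).

\bibitem{bmp} E. Bunina, A. Myasnikov, E. Plotkin. The Diophantine problem in Chevalley groups. \textit{J. Algebra} 650 (2024).

\bibitem{ch} J. Cheon, S. Hahn. The orders of the reductions of a point in the Mordell--Weil group of an elliptic curve. \textit{Acta Arith.} 88 (1999).

\bibitem{dg} F. Dahmani, V. Guirardel. Foliations for solving equations in groups: free, virtually free, and hyperbolic groups. \textit{J. Topol.} 3 (2010).

\bibitem{gj} S. Gelbart, H. Jacquet. A relation between automorphic representations of GL(2) and GL(3). \textit{Ann. Sci. \'Ecole Norm. Sup.} 11 (1978).

\bibitem{gol} L. J. Goldstein. A generalization of the Siegel--Walfisz theorem. \textit{Trans. Amer. Math. Soc.} 149 (1970).

\bibitem{gn} A. Gorodnik, A. Nevo. Counting lattice points. \textit{J. Reine Angew. Math.} 663 (2012); arXiv:0903.1515.

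\bibitem{hor} R. D. Horowitz. Characters of free groups represented in the two-dimensional special linear group. \textit{Comm. Pure Appl. Math.} 25 (1972).

\bibitem{kp1} P. Koymans, C. Pagano. Hilbert's tenth problem via additive combinatorics. arXiv:2412.01768.

\bibitem{kp2} P. Koymans, C. Pagano. Elliptic curves of rank one over number fields. arXiv:2505.16910.

\bibitem{lan} B. Landreau. A new proof of a theorem of van der Corput. \textit{Bull. London Math. Soc.} 21 (1989).

\bibitem{mat} Yu. Matiyasevich. \textit{Hilbert's Tenth Problem}. MIT Press, 1993.

\bibitem{moz} S. Mozes. Actions of Cartan subgroups. \textit{Israel J. Math.} 90 (1995).

\bibitem{pr} V. Platonov, A. Rapinchuk. \textit{Algebraic Groups and Number Theory}. Academic Press, 1994.

\bibitem{poo} B. Poonen. Using elliptic curves of rank one towards the undecidability of Hilbert's tenth problem over rings of algebraic integers. In \textit{Algorithmic Number Theory (ANTS V)}, Springer, 2002.

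\bibitem{shl} A. Shlapentokh. \textit{Hilbert's Tenth Problem: Diophantine Classes and Extensions to Global Fields}. Cambridge University Press, 2007.

\bibitem{sze} E. Szemer\'edi. On sets of integers containing no $k$ elements in arithmetic progression. \textit{Acta Arith.} 27 (1975).

\bibitem{vor} E. Voronetsky. The Diophantine problem in isotropic reductive groups. arXiv preprint, 2025.

\bibitem{zyw} D. Zywina. Rank one elliptic curves and rank stability. arXiv:2505.16960.

\end{thebibliography}

\end{document}
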